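\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}_{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Alg}{\mathrm{Alg}_{u}/F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

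\title[Finiteness for complete local rings]
{Finiteness of $p$-adic \'etale cohomology for complete local rings of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki proved that the mod $p^n$ arithmetic cohomology of a two-dimensional normal complete local ring of mixed characteristic is represented by ind-pro-algebraic groups with strong finiteness properties. We prove this for every complete noetherian local ring with perfect residue field of characteristic $p$, both for Tate twists and for all constructible coefficients, and we determine exactly the open subschemes for which it holds. For isolated singularities, we give ranges in which the groups are pro-algebraic, algebraic, ind-algebraic or finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $A$ be a complete noetherian local ring whose residue field $F$ is perfect of characteristic $p>0$. The $p$-primary \'etale cohomology groups of open subschemes of $\Spec A$ are often infinite, even for algebraically closed $F$. In dimension one, Serre \cite{Ser61} controls them by pro-algebraic groups. For normal $A$ of dimension two and mixed characteristic, Suzuki \cite{Suz24} puts ind-pro-algebraic structures on cohomology with Tate twist coefficients, refining Saito's work \cite{Sai86} for finite $F$. The main theorem of the sequel, \cite[Theorem 1.2]{Suz22}, says that these groups lie in a certain category $\W$; in particular, they have finitely many components. The class field theory and the Picard--Brauer duality of that paper rest on this finiteness.

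Galet \cite{Gal25} has since extended Suzuki's results on two-dimensional local \emph{fields} to all finite Galois modules and to smooth varieties over such fields. For proper schemes over a field, there are the representability theorems of Bragg and Olsson \cite{BO21}. We know of no counterpart of Suzuki's finiteness theorem for local rings of dimension at least three, or for general constructible coefficients in dimension two.

Here we remove the hypotheses on the dimension, the singularities and the characteristic of $A$, and we allow all constructible coefficients. A condition on the open subscheme then appears. It is automatic in Suzuki's setting, and we show that it is necessary.

\subsection{Main results}

Write $\Alg$ for the category of perfections of commutative unipotent algebraic groups over $F$ (\cite{Ser60}), and $\mathrm{IP}\Alg$ for the ind-category of its pro-category. An object is called algebraic, pro-algebraic or ind-algebraic if it lies in $\Alg$, its pro-category or its ind-category. Following \cite[Definition 1.1]{Suz22}, an object $G$ belongs to $\W$ if $\pi_0G$ is finite and there is an exact sequence $0\to G'\to G^0\to G''\to0$ in which
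\begin{itemize}
\item $G'$ is the limit of a sequence of connected algebraic groups along surjections with connected kernels, and
\item $G''$ is the union of an increasing sequence of connected algebraic groups.
\end{itemize}
Such a $G$ is determined by its points in algebraically closed extensions $F'/F$. So it makes sense to say that a functor in $F'$ belongs to $\W$.

Let $\fm$ be the maximal ideal of $A$ and put $X=\Spec A\setminus\{\fm\}$. Put $A_{F'}=\varprojlim_k W(F')\otimes_{W(F)}A/\fm^k$. For an $A$-scheme $Y$, let $Y_{F'}$ be its base change to $A_{F'}$, and let $Y_p\subset Y$ be defined by $p=0$. Fix $n\ge1$ and put $\Lambda=\Z/p^n\Z$. For $r\in\Z$, let $\Lambda(r)$ be the syntomic complex of Bhatt and Lurie \cite[Section 8]{BL22}. On regular schemes it is the $p$-adic \'etale Tate twist (\cite{BM23}), so it agrees with the coefficients of \cite{Suz22}. A \emph{constructible complex} is a bounded complex of \'etale $\Lambda$-modules with constructible cohomology. For an open immersion $\lambda\colon U\hookrightarrow X$ and either kind of coefficient $K$, consider the functors
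\[
\bH^q(U,K)\colon F'\mapsto H^q(U_{F'},K),\qquad
\bH^q_c(U,K)\colon F'\mapsto H^q(X_{F'},\lambda_!K).
\]

\begin{Def}
An open subscheme $U\subset X$ is \emph{$p$-closed} if $U_p$ is closed in $X_p$.
\end{Def}

Examples are $X$ itself and every open subscheme of $\Spec A[1/p]$. If $A$ is a two-dimensional domain of mixed characteristic, then $X_p$ is discrete and every $U$ is $p$-closed.

\begin{Thm}\label{main}
Let $A$ be any complete noetherian local ring with residue field $F$, and let $U\subset X$ be $p$-closed. Let $K$ be a constructible complex on $U$, or $K=\Lambda(r)$ with $r\in\Z$. Then
\[
\bH^q(U,K),\ \bH^q_c(U,K)\in\W\quad\text{for all }q.
\]
Moreover:
\begin{enumerate}
\item $\bH^q(U,K)$ is pro-algebraic if $U\subset\Spec A[1/p]$.
\item $\bH^q_c(U,K)$ is ind-algebraic if $K$ is constructible, or if $K=\Lambda(r)$ and $q>r$.
\end{enumerate}
\end{Thm}

By Gabber's finiteness theorem, (1) extends to constructible complexes on any scheme of finite type over $A[1/p]$: apply it to the direct image. The condition on $U$ is optimal:

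\begin{Thm}\label{converse}\mbox{}
\begin{enumerate}
\item If $U\subset X$ is not $p$-closed, then $\bH^1(U,\G)\notin\W$ for some constructible sheaf $\G$ of $\F_p$-modules.
\item If $A=W(F)[[x,y]]$ and $U=X\setminus V(p,x)$, then $\bH^2(U,\F_p(r))\notin\W$ for $r=0$ or for $r=1-p$.
\end{enumerate}
\end{Thm}

For isolated singularities we can say more.

\begin{Thm}\label{table}
Assume that $A$ is a domain of mixed characteristic and dimension $d\ge2$, and that $X$ is regular. Let $U\subset X$ be $p$-closed.
\begin{enumerate}
\item If $r\ge0$ and $q<d+r$, then $\bH^q(U,\Lambda(r))$ is pro-algebraic.
\item Suppose that $X\setminus U$ is a divisor, possibly empty, and that $r\le0$ or $U\subset\Spec A[1/p]$. Then $\bH^q_c(U,\Lambda(r))$ is finite for $q<d$.
\end{enumerate}
Together with Theorem \ref{main}, this gives:
\[
\begin{array}{c|cc}
\bH^q(X,\Lambda(r)) & r=0 & r\ge1\\ \hline
q\le r & \text{finite} & \text{pro-algebraic}\\
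r<q<d+r & \text{finite} & \text{algebraic}\\
q\ge d+r & \text{ind-algebraic} & \text{ind-algebraic}
\end{array}
\]
\end{Thm}

For example, the flat cohomology of $X$ with coefficients in $\mu_{p^n}$ is an algebraic group in degrees $2,\dots,d$. The finiteness for $(q,r)=(1,0)$ is due to Suzuki \cite{Suz23}; we do not use his result.

We do not prove a duality theorem for $d>2$. Consequently we have no analogue of the top-degree entries that \cite{Suz22} obtains by duality. For instance, for $d=2$, Suzuki shows $\bH^3(X,\Lambda(2))\cong\Lambda$, while our table says only that this group is algebraic.

\subsection{Outline of proof}

The category $\W$ is not closed under kernels or cokernels, so d\'evissage is not available. Instead we exhibit each group as a direct summand of the cohomology of one map $\alpha-\beta$, with $\alpha$ linear and $\beta$ Frobenius-linear over a power series ring. Section \ref{pencils} shows that such maps have kernel and cokernel in $\W$. The argument combines the sequences of subspaces used for matrix pencils (\cite{Won74}) with the contraction property of Frobenius, in the spirit of Hartshorne and Speiser \cite{HS77}.

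In Section \ref{syntomic} we put syntomic cohomology in this form, using the truncation of the Nygaard filtration from \cite[Section 5]{AMMN22}. By \cite{BM23}, syntomic complexes of large weight compute $p$-adic nearby cycles on regular schemes. Sections \ref{descent} and \ref{finiteness} pass to singular schemes and constructible coefficients by Gabber's local uniformization, and prove Theorem \ref{main}. Descent along alterations is used for related purposes in \cite{ILO14,Bei12,NN16}. What we need in addition is that one finite complex of proper schemes suffices for all $F'$ at once. Theorems \ref{table} and \ref{converse} are proved in Sections \ref{isolated} and \ref{necessity}.

\section{Notation and ind-pro-algebraic groups}\label{notation}

Choose a surjection $R=W(F)[[x_1,\dots,x_e]]\to A$ of $W(F)$-algebras with $e\ge1$. Put $R_{F'}=W(F')[[x_1,\dots,x_e]]$. The map $R\to R_{F'}$ is regular, and $A_{F'}=A\otimes_RR_{F'}$. Let $\sigma$ be the Frobenius lift on these power series rings with $\sigma(x_k)=x_k^p$. Put $\fa=(x_1,\dots,x_e)$ and $\fa_k=(x_1^{p^k},\dots,x_e^{p^k})$.

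The letter $F'$ always denotes an algebraically closed extension of $F$ in a fixed universe. Derived categories are stable $\infty$-categories. Let $\D$ be the category of functors from the fields $F'$ to $D(\Lambda)$, with the pointwise t-structure. For any scheme $Y$, write $i\colon Y_p\to Y$ and $j\colon Y[1/p]\to Y$ for the inclusions. For an \'etale complex $K$ we have
\begin{equation}\label{glue}
R\Gamma(Y,K)=R\Gamma(Y_p,i^*K)\times_{R\Gamma(Y_p,i^*Rj_*j^*K)}R\Gamma(Y[1/p],j^*K).
\end{equation}

We use the following known facts.
\begin{itemize}
\item[(W1)] $\W$ is closed under extensions (\cite[Section 3.1]{Suz24}, \cite[Section 2]{Gal25}).
\item[(W2)] The following belong to $\W$: the image of a morphism in $\W$; a pro-algebraic quotient of an object of $\W$; a connected subobject of an ind-algebraic object of $\W$. Subquotients of ind-algebraic objects are ind-algebraic (\cite[Propositions 2.2--2.5]{Suz22}).
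\item[(W3)] $\W$ embeds fully faithfully in functors in $F'$. This is \cite[Proposition 7.1]{Suz21}, since points in a perfect field are the Galois invariants of points in its algebraic closure.
\end{itemize}
Taking $F'$-points is exact on $\mathrm{IP}\Alg$. Call an object \emph{countable} if it is the direct limit of a sequence of pro-algebraic groups. Countable objects are closed under kernels and cokernels, and they include the objects of $\W$.

\begin{Prop}\label{points}\mbox{}
\begin{enumerate}
\item A complex of countable objects is exact if it is exact on $F'$-points for all $F'$.
\item A direct summand of a functor in $\W$ is in $\W$, and it inherits the property of being pro-algebraic or ind-algebraic.
\item Let $G_1\to G_2\to G_3\to G_4$ be an exact sequence of functors in $\W$. If $G_1$ and $G_3$ are both pro-algebraic, or both ind-algebraic, then so is $G_2$.
\end{enumerate}
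\end{Prop}

\begin{proof}
(1) Suppose $\varinjlim H_k$ has no nonzero points. Then the closed subgroups $\Ker(H_k\to H_l)$ cover all geometric points of $H_k$. One of them contains the generic point of $H_k^0$, hence contains $H_k^0$. By Baire's theorem for the profinite group $\pi_0(H_k)(\overline F)$, one of them equals $H_k$. So the limit is zero.

(2) By (W3) the idempotent is a morphism in $\W$. Take its image.

(3) An object of $\W$ is an increasing union of pro-algebraic subgroups, and any morphism to it from a pro-algebraic group factors through one of them. In the first case, the image of $G_1\to G_2$ and the kernel of $G_3\to G_4$ are therefore pro-algebraic. Some pro-algebraic subgroup of $G_2$ contains the former and surjects onto the latter, so it equals $G_2$. In the second case, (W2) shows that each pro-algebraic subgroup of $G_2$ is an extension of two algebraic groups.
\end{proof}

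\section{Pencils of linear and Frobenius-linear maps}\label{pencils}

In this section, which supplies all the finiteness in the paper, a module means an $R/p^nR$-module. A \emph{lattice} in a module is a finitely generated submodule with artinian quotient. A module is \emph{minimax} if it has a lattice. Minimax modules form a Serre subcategory stable under $\sigma_*$, and Matlis duality is an exact anti-equivalence of it (see \cite{Eno84}).

A module $N$ defines an object $\bN\in\mathrm{IP}\Alg$ with $\bN(F')=N\otimes_RR_{F'}$. For $N$ of finite length, it is the perfect group $N\otimes_{W(F)}W(\,\cdot\,)$. For finitely generated $N$, take the limit over the quotients $N/\fa^kN$. In general, take the direct limit over finitely generated submodules. This functor is exact by the Artin--Rees lemma. If $N$ is minimax, then $\bN$ is a connected object of $\W$. A $\sigma$-linear map $\beta$ induces a morphism $\beta\otimes\sigma$, and the groups attached to $N$ and $\sigma_*N$ are isomorphic.

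\begin{Def}
A \emph{pencil} $P=(N_0,N_1,\alpha,\beta)$ consists of two modules, a linear map $\alpha\colon N_0\to N_1$ and a $\sigma$-linear map $\beta\colon N_0\to N_1$. We write $h^0(P)$ and $h^1(P)$ for the kernel and cokernel of $\alpha-\beta\colon\bN_0\to\bN_1$. A pencil is minimax, artinian or finitely generated if both modules are.
\end{Def}

A short exact sequence of pencils gives a six-term exact sequence. If $P$ is minimax and $\alpha=0$ or $\beta=0$, then $h^0(P)$ and $h^1(P)$ are the groups attached to the kernel and cokernel of the other map. They are then connected and in $\W$.

\begin{Prop}\label{betainj}
Let $P$ be an artinian pencil with $\beta$ injective. Then $h^0(P)$ is algebraic and $h^1(P)\in\W$. If $\beta$ is bijective, then $h^1(P)$ is algebraic.
\end{Prop}

\begin{proof}
As $\beta$ is injective, $\beta^{-1}(N_1[\fa_{k+1}])=N_0[\fa_k]$. So the $P^k=(N_0[\fa_k],N_1[\fa_{k+1}])$ for $k\ge0$ are subpencils of finite length with union $P$. On $P^{k+1}/P^k$, the map $\alpha$ is zero and $\beta$ is injective. Hence $h^0(P)=h^0(P^0)$, and $h^1(P)$ is the increasing union of the connected algebraic groups $h^1(P^k)$. If $\beta$ is bijective, it is so on each $P^{k+1}/P^k$, and $h^1(P)=h^1(P^0)$.
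\end{proof}

\begin{Prop}\label{pencil}
If $P$ is a minimax pencil, then $h^0(P),h^1(P)\in\W$.
\end{Prop}

\begin{proof}
\emph{Step 1: $P$ is artinian.} Define subpencils by $P_0=0$ and
\[
P_{k+1}/P_k=(\Ker\beta,\ \alpha(\Ker\beta))\subset P/P_k,
\]
where the maps are those of $P/P_k$. Let $P_\infty$ be their union. On $P_{k+1}/P_k$, the map $\beta$ is zero and $\alpha$ is surjective. Therefore $h^1(P_\infty)=0$, and $h^0(P_\infty)$ is a connected subobject of $\bN_0$. The latter lies in $\W$ by (W2). On $P/P_\infty$ the map $\beta$ is injective. We conclude by Proposition \ref{betainj} and (W1).

\emph{Step 2: $\alpha$ is surjective.} Choose a lattice $L\subset N_0$. Then $\alpha L$ is a lattice in $N_1$, so $\fa^c\beta(L)\subset\alpha L$ for some $c$. For $k>c$ we get
\[
\beta(\fa^kL)\subset\fa^{pk-c}\alpha L\subset\fa^{k+1}\alpha L.
\]
Thus $L^k=(\fa^kL,\fa^k\alpha L)$ is a subpencil, and on $L^k/L^{k+1}$ the map $\beta$ is zero and $\alpha$ is surjective. It follows that $h^1(L^{c+1})=0$. It also follows that $h^0(L^{c+1})$ is the limit of the connected algebraic groups $h^0(L^{c+1}/L^k)$ along surjections with connected kernels. Apply Step 1 to $P/L^{c+1}$ and use (W1).

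\emph{Step 3: the general case.} Define decreasing subpencils by $P^{(0)}=P$ and
\[
N_1^{(k+1)}=\alpha(N_0^{(k)}),\qquad N_0^{(k+1)}=N_0^{(k)}\cap\beta^{-1}(N_1^{(k+1)}).
\]
Let $P'$ be their intersection. Matlis duality turns these intersections into unions, with two consequences. First, $\alpha$ commutes with the intersection, so it is surjective on $P'$. Second, $P^{(k)}/P'$ is finitely generated for large $k$. Indeed, if a minimax module is an increasing union of submodules, one of them contains a lattice.

On $P^{(k)}/P^{(k+1)}$, the map $\alpha$ is zero and $\beta$ is injective. Hence $h^0(P/P')=h^0(P^{(k)}/P')$ for every $k$. By Chevalley's lemma, the submodules $N_0^{(k)}/N_0'$ tend to zero in the adic topology, so $h^0(P/P')=0$. For large $k$, the group $h^1(P^{(k)}/P')$ is a pro-algebraic quotient of an object of $\W$, so it lies in $\W$. The group $h^1(P/P')$ is an iterated extension of this group and the groups $h^1(P^{(l)}/P^{(l+1)})$ for $l<k$. So it lies in $\W$ too. Apply Step 2 to $P'$ and use (W1).
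\end{proof}

\begin{Prop}\label{fredholm}
Let $P$ be a minimax pencil. If $\Ker\beta$ is finitely generated, then $h^0(P)$ is pro-algebraic. If $\Coker\beta$ is finitely generated as well, then $h^1(P)$ is pro-algebraic.
\end{Prop}

\begin{proof}
Choose a lattice $L_1\subset N_1$, surjecting onto $\Coker\beta$ in the second case. Then $L_0=\beta^{-1}(L_1)$ is a lattice in $N_0$. Choose $c$ with $\fa_c\alpha(L_0)\subset L_1$. Put
\[
L_1'=\{a\in N_1\mid\fa_{c+1}a\subset L_1\},\qquad
L_0'=\beta^{-1}(L_1')=\{a\in N_0\mid\fa_ca\subset L_0\}.
\]
These are lattices, and $\alpha(L_0')\subset L_1'$ because $\fa_{c+1}\subset\fa_c^2$. On the artinian quotient $P/L'$, the map $\beta$ is injective, and it is bijective in the second case. Apply Proposition \ref{betainj}.
\end{proof}

A \emph{derived pencil} $P$ is a pair of morphisms $\alpha\colon N_0\to N_1$ and $\beta\colon N_0\to\sigma_*N_1$ in $D(R/p^nR)$. Derived pencils form a stable category, and each $H^qP$ is a pencil. Define $\rho P\in\D$ by
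\[
\rho P(F')=\fib(\alpha\otimes1-\beta\otimes\sigma\colon N_0\otimes_RR_{F'}\to N_1\otimes_RR_{F'}).
\]

\begin{Prop}\label{derived}
If all the pencils $H^qP$ are minimax, then $H^q\rho P\in\W$, and there is an exact sequence
\[
0\to h^1(H^{q-1}P)\to H^q\rho P\to h^0(H^qP)\to0.
\]
The groups $H^q\rho P$ are pro-algebraic if the $H^qP$ are finitely generated, and ind-algebraic if the $H^qP$ are artinian.
\end{Prop}

\begin{proof}
Take $N_0$ to be K-projective, so that $\alpha$ and $\beta$ are maps of complexes. Applying $N\mapsto\bN$ termwise and taking the mapping fiber gives a complex in $\mathrm{IP}\Alg$ whose points compute $\rho P$. Its cohomology fits in the stated sequence. Use Proposition \ref{pencil} and (W1).
\end{proof}

\section{Syntomic complexes as pencils}\label{syntomic}

In this section we realize syntomic cohomology by derived pencils and compare it with nearby cycles. For a $p$-torsion-free quasiregular semiperfectoid ring $B$, let $(\Delta_B,I)$ be its prism, $\N^{\ge a}$ the Nygaard filtration with graded pieces $\N^a$, and $\widehat\Delta_B$ the Nygaard completion. The $\N^a$ are $p$-torsion-free, and $\N^0=B$. We need the following results; see also \cite[Sections 1 and 2]{BM23}.
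\begin{itemize}
\item[(S1)] The $\Lambda(r)$ form a graded algebra with $j^*\Lambda(r)=\mu_{p^n}^{\otimes r}$ and $\Lambda(0)=\Lambda$. For $r<0$ we have $\Lambda(r)=j_!\mu_{p^n}^{\otimes r}$. For $r\ge0$, the stalks of $\Lambda(r)$ lie in degrees $\le r$ (\cite[Section 8]{BL22}, \cite[Section 5]{AMMN22}).
\item[(S2)] The functor $B\mapsto R\Gamma(B/p,i^*\Lambda(r))$ depends only on the derived $p$-completion of $B$, commutes with sifted colimits of animated rings, and satisfies quasisyntomic descent. For $B$ as above, its value is the fiber of
\[
\mathrm{can}-\varphi_r\colon\N^{\ge r}\widehat\Delta_B\{r\}/p^n\to\widehat\Delta_B\{r\}/p^n
\]
(\cite[Section 7.4]{BMS19}, \cite[Theorem 5.1]{AMMN22}, \cite[Section 7.4]{BL22}).
\item[(S3)] Extended to all rings by descent and left Kan extension, $\N^a/p$ has a functorial finite $B$-linear filtration whose graded pieces are shifts of complexes $\bigwedge^kL_{B/\Z}\otimes^L\Z/p$ (\cite[Remark 5.5.8]{BL22}). The Breuil--Kisin twist does not change $\N^a$.
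\item[(S4)] On a regular $p$-torsion-free scheme, $\Lambda(r)\to Rj_*\mu_{p^n}^{\otimes r}$ is bijective on cohomology sheaves in degrees $<r$ and injective in degree $r$ (\cite[Theorem 1.8]{BM23}). On a regular $\F_p$-scheme, $\Lambda(r)=W_n\Omega^r_{\log}[-r]$.
\item[(S5)] There is a class $v_1\in H^0(\Z_p,\F_p(p-1))$ that becomes invertible after inverting $p$ (\cite[Section 2.2]{BM23}).
\end{itemize}

Put $w=p^{n-1}(p-1)$. For $B$ as above, lift $v_1$ to $\N^{\ge p-1}\widehat\Delta_B\{p-1\}$. The $p^{n-1}$-th power of the lift is, modulo $p^n$, independent of the lift and fixed by $\varphi_w$. This defines $v\in H^0(\Z_p,\Lambda(w))$, again invertible after inverting $p$.

Fix $r\ge0$. Multiplication by $v$ gives
$\Lambda(r)\to\Lambda(r+w)\to\cdots\to Rj_*j^*\Lambda(r)$.
For $Y$ of finite type over $A$ and $s\in\{r,r+w,r+2w,\dots\}$, define objects of $\D$ by
\[
\bS_s(Y)(F')=R\Gamma(Y_{F',p},i^*\Lambda(s)),\qquad
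\bS_\infty(Y)(F')=R\Gamma(Y_{F',p},i^*Rj_*j^*\Lambda(r)).
\]
We get maps $\bS_r\to\bS_{r+w}\to\cdots\to\bS_\infty$.

\begin{Prop}\label{synpencil}
Let $m\ge2(s+n)$ and $\nu\ge m+n$. There is a Zariski sheaf $Y\mapsto P_s(Y)$ of derived pencils with $\rho P_s(Y)=\bS_s(Y)$. Both terms of $P_s(Y)$ have functorial finite filtrations whose graded pieces are shifts of
\[
\sigma^\nu_*R\Gamma\bigl(Y,\textstyle\bigwedge^kL_{Y/\Z}\otimes^L\Z/p\bigr).
\]
If the same $m$ and $\nu$ are used for $s$ and $s+w$, then $\bS_s\to\bS_{s+w}$ is induced by a morphism $P_s\to P_{s+w}$.
\end{Prop}

\begin{proof}
Let $B$ be a $p$-torsion-free quasiregular semiperfectoid $R$-algebra. By mapping a perfectoid ring to $B$, we see that $I=(\varphi(\xi))$ with $\xi\in\N^{\ge1}$. Hence $I\subset\N^{\ge p}+(p)$. Since $\varphi_s$ maps $\N^{\ge a}$ into $I^{a-s}$, modulo $p^n$ it maps $\N^{\ge a}$ into $\N^{\ge p(a-s-n+1)}$. For $a\ge m$, this is contained in $\N^{\ge a+1}$. So $\mathrm{can}-\varphi_s$ is bijective on $\N^{\ge m}\widehat\Delta_B\{s\}/p^n$. In (S2) we may therefore use
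\begin{equation}\label{truncated}
\mathrm{can},\ \varphi_s\colon
(\N^{\ge s}/\N^{\ge m})\{s\}/p^n\longrightarrow(\Delta_B/\N^{\ge m})\{s\}/p^n.
\end{equation}

Both sides are modules over $D_B=\Delta_B/(p^n,\N^{\ge m})$. The estimate for $s=0$ shows that $\varphi$ acts on $D_B$. It induces the Frobenius on the quotient $B/p$. The kernel $J$ of $D_B\to B/p$ contains $p$ and satisfies $J^{m+n}=0$. So the $\nu$-th ghost component $W(D_B)\to D_B$ kills $W(J)$ and gives a ring map $W(B/p)\to D_B$. By functoriality, this map intertwines the Witt vector Frobenius with $\varphi$. Compose it with the map $R\to W(R)\to W(B/p)$ defined by $\sigma$. We obtain $R\to D_B$, intertwining $\sigma$ with $\varphi$ and lifting the map $a\mapsto a^{p^\nu}$ to $B/p$.

Thus \eqref{truncated} is a pencil, and multiplication by $v$ is a morphism of pencils. The $p$-adic and Nygaard filtrations on its terms have graded pieces $\sigma^\nu_*(\N^a/p)$. Extend the construction by quasisyntomic descent to $p$-completed polynomial $R$-algebras, and then by left Kan extension to all $R$-algebras. By (S2), the fiber of $\alpha-\beta$ is still syntomic cohomology. By (S3), the terms have the asserted filtrations, so they satisfy Zariski descent.

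The construction applies equally over $R_{F'}$, and it is functorial in the pair consisting of $F'$ and the algebra. It remains to see that $P_s(Y)\otimes_RR_{F'}\to P_s(Y_{F'})$ is an isomorphism. This can be checked on graded pieces. There it holds because $R\to R_{F'}$ is flat, $L_{R_{F'}/R}\otimes^L\Z/p=0$, and $\sigma_*$ commutes with $\otimes_RR_{F'}$.
\end{proof}

\begin{Prop}\label{minimax}
Let $Y$ be proper over $A$ and $V\subset X$ be $p$-closed. Put $Y_V=Y\times_AV$. The derived pencils $P_s(Y)$, $\fib(P_s(Y)\to P_s(Y_X))$ and $P_s(Y_V)$ are bounded above. Their cohomology pencils are finitely generated, artinian and minimax, respectively.
\end{Prop}

\begin{proof}
The complex $L_{R/\Z}\otimes^L\Z/p$ is a free $R/p$-module of rank $e$, and $L_{Y/R}$ is pseudo-coherent. So $\bigwedge^kL_{Y/\Z}\otimes^L\Z/p$ is bounded above with coherent cohomology supported on $Y_p$. The same holds for its direct image on $\Spec A$. Local cohomology at $\fm$ of a finitely generated module is artinian. This proves the first two claims, and the third for $V=X$. In general $V_p$ is open and closed in $X_p$, so $P_s(Y_V)$ is a direct summand of $P_s(Y_X)$.
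\end{proof}

\begin{Prop}\label{regular}
If $Y$ is regular and of finite type over $A$, then $\bS_s(Y)\to\bS_\infty(Y)$ is an isomorphism for all large $s$.
\end{Prop}

\begin{proof}
We may assume that $Y$ is connected and closed in $\mathbb A^a_R$. Each $Y_{F'}$ is regular. If $p=0$ on $Y$, then $\Lambda(s)=0$ on $Y_{F'}$ for $s>a+e$ by (S4), and both sides vanish.

Otherwise $Y_{F'}$ is $p$-torsion-free. By (S1) and (S4), it suffices to bound the $p$-cohomological dimension of $O[1/p]$ independently of $F'$ and $O$, where $O$ is a strict henselization of $Y_{F'}$ at a point of characteristic $p$. Gabber and Orgogozo \cite{GO08} prove the following. For an excellent strictly henselian local domain of mixed characteristic $(0,p)$, the $p$-cohomological dimension of the fraction field is the dimension of the ring plus the $p$-rank of its residue field. Applied to quotients of $O$, this bounds $\mathrm{cd}_p$ of all residue fields of $O[1/p]$ by $2(a+e)+1$. Nisnevich descent then gives $\mathrm{cd}_p(O[1/p])\le3(a+e)+2$.
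\end{proof}

\section{Lemmas on proper coverings}\label{descent}

In this section we prepare the passage from regular schemes to arbitrary ones. Let $\mathcal S$ be the site of proper $A$-schemes whose coverings are the finite jointly surjective families. Write $[Y]$ for the free presheaf of $\Lambda$-modules on $Y\in\mathcal S$, and $D_{\mathrm{pre}}$ for the derived category of presheaves of $\Lambda$-modules. Let $\cK\subset D_{\mathrm{pre}}$ consist of the bounded complexes of finite direct sums of objects $[Y]$. Every object of $D_{\mathrm{pre}}$ is a filtered colimit of objects of $\cK$.

A contravariant functor from $\mathcal S$ to a $\Lambda$-linear stable category extends to an exact functor on $\cK$. We apply this to $\bS_s$ and $P_s$, and we write $\bS_s(M_V)$ for the value at $M\in\cK$ of the extension of $Y\mapsto\bS_s(Y_V)$. We also apply it to
\[
E(Y)=Rf_*\Lambda\in D(\Spec A,\Lambda),\qquad f\colon Y\to\Spec A.
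\]

\begin{Prop}\label{kill}
Let $\cH$ be a Zariski sheaf of complexes of $\Lambda$-modules on schemes of finite type over $A$. Assume that $\cH$ vanishes on regular schemes. Then its restriction to $\mathcal S$ has zero sheafification.
\end{Prop}

\begin{proof}
Let $Y_0\in\mathcal S$. Gabber's weak local uniformization (\cite[Expos\'e VII, 1.1 and Expos\'e II, 3.2.1]{ILO14}), applied to the irreducible components, gives a proper surjection $Y_1\to Y_0$ with two properties. First, $\dim Y_1\le\dim Y_0$. Second, Zariski locally on $Y_1$, the map factors through a regular $Y_0$-scheme of finite type. Repeat this to get $\cdots\to Y_2\to Y_1\to Y_0$.

Each map $Y_{k+1}\to Y_k$ induces zero on the Zariski cohomology sheaves of $\cH$. So it induces zero on the $E_2$-terms of the Zariski descent spectral sequences. These converge and are concentrated in columns $0,\dots,\dim Y_0$. Hence $H^q\cH(Y_0)\to H^q\cH(Y_k)$ is zero for $k>\dim Y_0$ and all $q$.
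\end{proof}

\begin{Prop}\label{split}
Suppose $\cH\in D_{\mathrm{pre}}$ has zero sheafification. Let $M\in\cK$, $\xi\in H^0\cH(M)$ and $c\in\Z$. There is a morphism $M'\to M$ in $\cK$ that kills $\xi$ and such that $\tau_{\le c}E(M)\to\tau_{\le c}E(M')$ is a split monomorphism.
\end{Prop}

\begin{proof}
View $\xi$ as a morphism $M\to\cH$, and write its fiber as a filtered colimit of objects $M_l\in\cK$. Each $M_l\to M$ kills $\xi$. If $a$ denotes sheafification, then $\varinjlim aM_l\cong aM$. The site $\mathcal S$ has finite limits and finite coverings, so $\Hom(aM,\,\cdot\,)$ commutes with filtered colimits in $D^{\ge-c}(\mathcal S,\Lambda)$. Therefore $aM\to\tau_{\ge-c}aM$ lifts to $\tau_{\ge-c}aM_l$ for some $l$. In other words, $\tau_{\ge-c}aM_l\to\tau_{\ge-c}aM$ has a section.

By proper cohomological descent (\cite[Expos\'e V$^{\mathrm{bis}}$]{SGA4}), $E$ extends to a functor on $D(\mathcal S,\Lambda)$ taking colimits to limits. It sends $D^{\le-c-1}$ to $D^{\ge c+1}$. So $\tau_{\le c}E(M)$ depends only on $\tau_{\ge-c}aM$, and we can take $M'=M_l$.
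\end{proof}

\begin{Prop}\label{resolve}
Let $\G$ be a constructible complex on $\Spec A$, and let $c\in\Z$. There are $M\in\cK$ and a morphism $\G\to E(M)$ that is an isomorphism after $\tau_{\le c}$. If a morphism $\Lambda\to\G$ is given, we can arrange that $\Lambda\to E(M)$ is induced by a morphism $M\to[\Spec A]$.
\end{Prop}

\begin{proof}
Let $\mathcal A$ be the additive category of finite sums of objects $[Y]$ with $Y$ integral and finite over $A$. On $\mathcal A$, the functor $E$ takes values in constructible sheaves. It is faithful, because distinct morphisms $Y'\to Y$ differ at a geometric generic point of $Y'$. Also $\Hom(\Lambda,E(M_0))=\Hom(M_0,[\Spec A])$ for $M_0\in\mathcal A$, since integral schemes are connected.

For $x\in\Spec A$, let $\bar x$ be the spectrum of an algebraic closure of $\kappa(x)$, and let $\cI_x$ be the direct image of $\Lambda$ from $\bar x$. Then $\cI_x=\varinjlim E(Y')$, where $Y'$ runs over the normalizations of $\overline{\{x\}}$ in finite subextensions. For $Y$ finite over $A$,
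\[
\Hom(E(Y),\cI_x)=\Lambda[Y(\bar x)]=\varinjlim\Hom([Y'],[Y]).
\]
A constructible sheaf $\mathcal C$ is noetherian and compact. Being noetherian, it embeds in a finite sum of sheaves $\cI_x$. By compactness and the displayed formula, we get the following. Given a map $E(M_k)\to\mathcal C$ with $M_k\in\mathcal A$, there is an embedding $\mathcal C\hookrightarrow E(M_{k+1})$ with $M_{k+1}\in\mathcal A$ such that the composite comes from a morphism $M_{k+1}\to M_k$.

Represent $\G$ by a bounded complex of constructible sheaves, chosen so that the given morphism from $\Lambda$ is a map of complexes. Put $M_k=0$ for $k\ll0$, and apply the preceding statement inductively to
\[
\mathcal C=\Coker\bigl(\G^k\oplus E(M_{k-1})\to\G^{k+1}\oplus E(M_k)\bigr),
\]
where the map is the differential of the mapping cone. This yields a quasi-isomorphism $\G\to E(M_\bullet)$. By faithfulness, $M_\bullet$ is a complex. The cocycle $\Lambda\to E(M_0)$ defines a map of complexes $M_\bullet\to[\Spec A]$. Discard the terms $M_k$ with $k\gg c$.
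\end{proof}

\section{Finiteness}\label{finiteness}

We now prove Theorem \ref{main}. Fix $r\ge0$, two $p$-closed open subschemes $U\subset V$ of $X$, and $M\in\cK$. As $U_p$ is open and closed in $V_p$, there are extension-by-zero maps $\bS_r(M_U)\to\bS_r(M_V)$, and likewise for $P_r$. For a morphism $M'\to M$ in $\cK$ and $s\in\{r,r+w,\dots,\infty\}$, put
\[
C_s(M')=\bS_r(M_U)\times_{\bS_s(M'_V)}\bS_s(M')\in\D.
\]

\begin{Prop}\label{key}
We have $H^qC_\infty(M')\in\W$ for all $q$. These groups are pro-algebraic if $V_p=\emptyset$. They are ind-algebraic if $U_p=\emptyset$ and $V=X$.
\end{Prop}

\begin{proof}
For finite $s$, the object $C_s(M')$ is $\rho$ of the corresponding fiber product of derived pencils. So the assertions hold for $C_s(M')$ by Propositions \ref{derived}, \ref{synpencil} and \ref{minimax}. By Proposition \ref{points} (2), it suffices to show that $H^qC_\infty(M')$ is a direct summand of $H^qC_s(M'')$ for some finite $s$ and some $M''\to M'$.

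For $Y$ of finite type over $A$, put
\[
\Phi_s(Y)=\fib(\bS_s(Y)\to\bS_s(Y_V)),\qquad Q_s(Y)=\cone(\Phi_s(Y)\to\Phi_\infty(Y)).
\]
We have fiber sequences, natural in $s$ and in $M'\to M$,
\begin{gather}
C_s(M')\to C_\infty(M')\to Q_s(M'),\label{seq1}\\
\bS_r(M_U)[-1]\to\Phi_\infty(M')\to C_\infty(M').\label{seq2}
\end{gather}
Choose $c>q$ with $\bS_r(M_U)[-1]\in\D^{\le c}$. Define
\[
\cH(Y)=\varinjlim_{s<\infty}R\Hom_{\D}(C_\infty(M'),Q_s(Y)).
\]
This is a Zariski sheaf, since filtered colimits preserve Mayer--Vietoris squares. It vanishes on regular schemes by Proposition \ref{regular}. The second map in \eqref{seq1} defines a class $\xi\in H^0\cH(M')$. Apply Propositions \ref{kill} and \ref{split} to $\xi$ and $c$. We obtain $M''\to M'$ and a finite $s$ such that the composite $C_\infty(M')\to C_\infty(M'')\to Q_s(M'')$ is zero. By \eqref{seq1} we get a factorization in $\D$:
\begin{equation}\label{factor}
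C_\infty(M')\to C_s(M'')\to C_\infty(M'').
\end{equation}

By proper base change, $\Phi_\infty$ on $\cK$ is the composite of $E$ with a left t-exact functor $D(\Spec A,\Lambda)\to\D$. Hence
\[
\tau_{\le c}\Phi_\infty(M')\to\tau_{\le c}\Phi_\infty(M'')
\]
is a split monomorphism. The first map in \eqref{seq2} lifts uniquely to these truncations. The induced map between the cones of the two lifts is a pushout of a split monomorphism, so it is split. In degree $q$, these cones have the same cohomology as $C_\infty(M')$ and $C_\infty(M'')$. Thus the composite \eqref{factor} is split injective on $H^q$. So is its first map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To treat $\bH^q$, put $V=U\cup\Spec A[1/p]$ and $K'=R\lambda_*K$. To treat $\bH^q_c$, put $V=X$ and $K'=\lambda_!K$. In both cases $\lambda$ now denotes $U\hookrightarrow V$, and we must study $R\Gamma(V_{F'},K')$.

The restriction of $K'$ to $\Spec A[1/p]$ is constructible, by Gabber's finiteness theorem (\cite[Introduction, Th\'eor\`eme 1]{ILO14}). Its formation commutes with the regular base change $A\to A_{F'}$, by smooth base change and Popescu's theorem. Near $V_p$, the functor $R\lambda_*$ of the first case is the identity. Put $\Psi=i^*Rj_*j^*K'$, a complex on $\Spec A_{F'}/p$. Since $A_{F'}$ is henselian, \eqref{glue} becomes
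\begin{equation}\label{glue2}
R\Gamma(V_{F'},K')=R\Gamma(U_{F',p},i^*K)\times_{R\Gamma(V_{F',p},\Psi)}R\Gamma(A_{F'}/p,\Psi).
\end{equation}
Fix $q$ and take $c>q+1$. There are three cases.

\emph{(a) $K$ is constructible.} This includes $\Lambda(r)$ for $r\le0$. Then $K'$ is constructible. Extend it to $\Spec A$ and choose $M$ as in Proposition \ref{resolve}. Take $r=0$, $M'=M$ and the pair of open subschemes $(V,V)$. By proper base change, $C_\infty(M)(F')=R\Gamma(V_{F'},E(M))$, which has the required $H^q$.

\emph{(b) $K=\Lambda(r)$ with $r\ge0$, and $K'=\lambda_!K$.} Let $Z=\Spec A\setminus U$ with its reduced structure, and take $M'=M=\cone([Z]\to[\Spec A])$. Then $M_U=[U]$, and $E(M)$ is the extension by zero of $\Lambda$ from $U$. So \eqref{glue2} equals $C_\infty(M)$.

\emph{(c) $K=\Lambda(r)$ with $r\ge0$, and $K'=R\lambda_*K$.} Let $\G$ be the pushout on $\Spec A$ of $\Lambda\leftarrow j_!\Lambda\to j_!j^*R\lambda_*\Lambda$. Apply Proposition \ref{resolve} to $\Lambda\to\G$ to obtain $M'\to M=[\Spec A]$. We have $j^*K'=(j^*\G)(r)$. So \eqref{glue2} maps to $C_\infty(M')$ with cone in $\D^{\ge c}$.

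In each case Proposition \ref{key} shows that the functor lies in $\W$. It also gives (1), since then $V_p=\emptyset$.

For (2), use the triangle
\[
R\Gamma_c(U[1/p]_{F'},K)\to R\Gamma_c(U_{F'},K)\to R\Gamma(U_{F',p},i^*K).
\]
The cohomology of the first term is ind-algebraic. This follows from the last assertion of Proposition \ref{key}, applied to the pair $(\emptyset,X)$ and to $M'=M$ resolving the extension by zero.

The third term is a direct summand of $\bS_r(M_X)$ in degrees $<c$. Here $M=[\Spec A]$ if $K=\Lambda(r)$ with $r \ge 0$, while $r=0$ and $M$ is as in (a) if $K$ is constructible. The fiber of $\bS_r(M)\to\bS_r(M_X)$ has ind-algebraic cohomology by Propositions \ref{derived} and \ref{minimax}. Since $A_{F'}$ is strictly henselian, $H^q\bS_r(M)$ is a stalk at the closed point. It is finite in the constructible case, and it is zero for $q>r$ in the other case by (S1). Two applications of Proposition \ref{points} (3) finish the proof.
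\end{proof}

\section{Isolated singularities}\label{isolated}

This section proves Theorem \ref{table}, whose assumptions are in force.

\begin{proof}[Proof of Theorem \ref{table} (1)]
By Theorem \ref{main} and Proposition \ref{points} (3), we may assume $n=1$. All prismatic objects below are taken modulo $p$, and $\overline\Delta=\Delta/I$. We recall the following from \cite[Section 2, Definition 1.7 and Theorem 4.15]{BM23}.
\begin{itemize}
\item The class $v_1$ lies in $\N^{\ge p}\Delta\{p-1\}$ and generates $I\Delta\{p-1\}$. Let $\theta\in\N^p$ be its image. The divided Frobenius maps $\phi_a\colon\N^a\to\overline\Delta\{a\}$ identify $\bigoplus_a\overline\Delta\{a\}$ with $(\bigoplus_a\N^a)[1/\theta]$.
\item On the regular scheme $X$, the Nygaard filtrations are complete, and $\fib(\phi_a)$ has Tor-amplitude in degrees $\ge a+2$ over $\Order_{X_p}$.
\end{itemize}
Put $t=r+p-1$. For $a>t$, put
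\[
G^a=\cone(\theta\colon\N^{a-p}\to\N^a)\cong\cone(\fib(\phi_{a-p})\to\fib(\phi_a)).
\]
By (S3) and the facts above, $G^a$ is a perfect complex on $X_p$ with Tor-amplitude in degrees $\ge a-p+1\ge r+1$. As $X_p$ is quasi-affine, $G^a$ is represented by vector bundles in those degrees.

The scheme $X_p$ is Cohen--Macaulay, and $A/p$ is equidimensional of dimension $d-1$. By Grothendieck's finiteness theorem (\cite[Expos\'e VIII]{SGA2}), the cohomology of a vector bundle on $X_p$ is therefore finitely generated in degrees $<d-2$. Hence
\begin{equation}\label{fg}
H^q(U_p,G^a)\text{ is finitely generated for }a>t\text{ and }q\le d+r-2.
\end{equation}

Take $m$ and $\nu$ large. Form $P_r$ with the truncation level $m-p$ and $P_t$ with the level $m$, both with the same $\nu$. Let $P'$ be the cone of $v_1\colon P_r\to P_t$. Its source has a finite filtration with quotient $\N^t$ and further graded pieces $G^a$ for $t<a<m$. Its target is a quotient of $\overline\Delta\{t\}$. Since $\varphi_t$ sends $\N^{\ge t+1}$ into $I$, the map $\beta$ is the composite
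\[
P'_0\to\N^t\xrightarrow{\ \phi_t\ }\overline\Delta\{t\}\to\sigma_*P'_1.
\]
All three maps are linear if $R$ acts on the two middle terms through $\sigma^\nu$. Their fibers are as follows.
\begin{itemize}
\item The first has a finite filtration with graded pieces $G^a$ for $t<a<m$.
\item The second has an exhaustive increasing filtration with graded pieces $G^{t+kp}[-1]$ for $k\ge1$.
\item The third has a complete decreasing filtration with graded pieces $G^a$ for $a\ge m$.
\end{itemize}
Only finitely many pieces contribute to a given degree. By \eqref{fg}, the fiber of $\beta$ on $P'(U)$ has finitely generated cohomology in degrees $\le d+r-2$. So on $H^qP'(U)$, the map $\beta$ has finitely generated kernel for $q\le d+r-2$ and finitely generated cokernel for $q\le d+r-3$. By Propositions \ref{fredholm} and \ref{derived}, the group $H^q\rho P'(U)$ is pro-algebraic for $q\le d+r-2$.

Since $v_1$ is invertible on $U[1/p]$, we have an exact sequence in $\W$
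\[
H^{q-1}\rho P'(U)\to\bH^q(U,\F_p(r))\to\bH^q(U,\F_p(t))\to H^q\rho P'(U).
\]
By Proposition \ref{points} (3), the assertion for $t$ implies the assertion for $r$. For large $r$, Proposition \ref{regular} and \eqref{glue} give $\bH^q(U,\F_p(r))=\bH^q(U[1/p],\F_p(r))$. This is pro-algebraic by Theorem \ref{main} (1). Descending induction completes the proof.
\end{proof}

For (2) we use the method of tilting and depth from \cite{CS24}. Assume $n=1$ and $F=\overline F$, and fix $F'$. For a complex $K$ on $X$, put
\[
J(K)=\cone(R\Gamma(X,K)\to R\Gamma(X_{F'},K)).
\]
The next statement needs no hypothesis on $A$. The sheaves $\cI_x$ are those in the proof of Proposition \ref{resolve}.

\begin{Prop}\label{rigid}
Let $x\in X$ correspond to a prime $\mathfrak p$, and put $t=\dim A/\mathfrak p$. Then $J(\cI_x)$ and $J(j_!j^*\cI_x)$ lie in $D^{\ge t}$.
\end{Prop}

\begin{proof}
We begin with an observation. Let $H$ be an $F$-vector space with a Frobenius-linear operator $\varphi$. Then $\varphi-1$ is injective on $(H\otimes_FF')/H$. Indeed, if $\varphi z-z\in H$, the finitely many coordinates of $z$ satisfy equations $z_k=\sum_lc_{kl}z_l^p+c_k$ over $F$. These equations define an \'etale $F$-scheme, so $z\in H$.

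Now let $C\to C'$ be a map from an $F$-algebra to an $F'$-algebra. Suppose that, for supports defined by a finitely generated ideal of $C$, the local cohomology complexes of $C$ and $C'$ are $H[-u]$ and $(H\otimes_FF')[-u]$. By the observation and the Artin--Schreier sequence, the induced map on \'etale $\F_p$-cohomology with these supports has cone in $D^{\ge u+1}$.

Let $B$ be the absolute integral closure of $A/\mathfrak p$, and put $B'=B\otimes_AA_{F'}$. The sheaf $\cI_x$ is the direct image of $\F_p$ from $\Spec B$. Both $B$ and $B'$ are strictly henselian local rings. So $J(\cI_x)[-1]$ is the cone of $R\Gamma_\fm(B,\F_p)\to R\Gamma_\fm(B',\F_p)$.

If $p\in\mathfrak p$, then $B$ is Cohen--Macaulay by \cite{HH92}, and the above applies with $u=t$. Also $j^*\cI_x=0$.

If $p\notin\mathfrak p$, then $B/p$ is Cohen--Macaulay by \cite[Theorem 1.1]{Bha20}. Taking $u=t-1$ gives $J(i_*i^*\cI_x)\in D^{\ge t-1}$. The $p$-completion of $B$ is perfectoid. So is that of $B'$, because $R/p\to R_{F'}/p$ is flat and relatively perfect. By \cite[Theorem 2.2.7]{CS24}, tilting preserves \'etale cohomology with supports in the closed point. The element $p^\flat$ is a nonzerodivisor in $B^\flat$, with quotient $B/p$. Hence the local cohomology of $B^\flat$ is concentrated in degree $t$. That of $B'^\flat$ is obtained from it by $\otimes_FF'$, as one checks modulo $p^\flat$. Taking $u=t$ gives $J(\cI_x)\in D^{\ge t}$. The claim for $j_!j^*\cI_x$ follows from the localization triangle.
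\end{proof}

\begin{proof}[Proof of Theorem \ref{table} (2)]
We may replace $A$ by $A_{\overline F}$; it remains equidimensional, and $X$ remains regular. We claim that $J(\lambda_!\Lambda(r))\in D^{\ge d}$ for every $F'$. Granting this, all points of $\bH^q_c(U,\Lambda(r))$ are $F$-rational for $q<d$. As the group lies in $\W$, its identity component is then zero and the group is finite.

For the claim we may assume $n=1$. Let $x\in X$, and let $t$ be the dimension of its closure in $\Spec A$. By \cite[Theorem 1.1.1]{CS24}, the local cohomology of $\F_p$ on a local complete intersection ring vanishes in degrees below the dimension. Apply this to the strict henselizations at $x$ of $X$ and of the divisor $X\setminus U$. It shows that the costalk of $\lambda_!\F_p$ at $\bar x$ lies in $D^{\ge d-t}$.

Filter $\lambda_!\F_p$ by the dimension of supports. The graded pieces are direct sums of the direct images of these costalks from the points $x$. Resolve each costalk by coinduced Galois modules. Its direct image is then represented by a complex in degrees $\ge d-t$ whose terms are direct sums of copies of $\cI_x$. Since $J$ commutes with direct sums of sheaves, Proposition \ref{rigid} gives $J(\lambda_!\F_p)\in D^{\ge d}$. This settles $r=0$.

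In the remaining cases, $\lambda_!\F_p(r)$ is the extension by zero of a Tate twist of $j^*\lambda_!\F_p$. Run the same argument on $\Spec A[1/p]$, apply $j_!$, and use the assertion of Proposition \ref{rigid} on $j_!j^*\cI_x$.
\end{proof}

\section{Necessity of the condition on the open subscheme}\label{necessity}

Finally we prove Theorem \ref{converse}.

\begin{Prop}\label{big}
Let $B$ be a two-dimensional normal local domain, finite over $R/p$. Let $T\subset\Spec B$ be a nonempty open subscheme omitting a height one prime $z$. Then $F'\mapsto H^1(T_{F'},\F_p)$ is not the kernel of a morphism in $\W$.
\end{Prop}

\begin{proof}
Put $D=\Order(T)$. Let $D_k\subset D$ consist of the functions with poles of order $\le k$ at all omitted height one primes. These are finitely generated modules with union $D$. The Hartshorne--Lichtenbaum vanishing theorem gives $H^1(T,\Order)=0$. So our functor is the functor of points of the countable object $H=\Coker(\wp\colon\mathbf D\to\mathbf D)$, where $\wp(a)=a^p-a$.

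Suppose that it is the kernel of a morphism $G\to G_1$ in $\W$. By (W3) applied to the $\mathbf D_k$, and by Proposition \ref{points} (1), we have $H\cong\Ker(G\to G_1)$ in $\mathrm{IP}\Alg$. So $H$ has a pro-algebraic subgroup with ind-algebraic quotient. This subgroup lies in the image of some $\mathbf D_k$. Hence $\overline H=\mathbf D/(\mathbf D_k+\wp\mathbf D)$ is ind-algebraic.

Take $l>k$ prime to $p$. Let $D_l'\subset D_l$ consist of the functions with a pole of order $<l$ at $z$. The ring $B\otimes_RR_{F'}$ is normal, and it is unramified over $B$ at the generic points of the fiber over $z$. At such a point, a pole of $\wp(a)$ has order divisible by $p$. Therefore the kernel of $\mathbf D_l\to\overline H$ is contained in $\mathbf D_l'$. Thus $\mathbf D_l/\mathbf D_l'$ is a subquotient of $\overline H$. Being both pro-algebraic and ind-algebraic, it is algebraic. But $D_l/D_l'$ is nonzero at $z$, so it has infinite length. This is a contradiction.
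\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(1) Some point $y\in U_p$ specializes to a closed point $z$ of $X_p$ outside $U$. The punctured spectrum of the local ring of $\overline{\{y\}}$ at $z$ is Jacobson, so one of its closed points $y'$ lies in $U$. Since $A$ is catenary, $A/y'$ has dimension two. Let $B$ be its normalization, and let $g\colon T\to U$ be the base change of $\Spec B\to\Spec A$. Proposition \ref{big} shows that $\bH^1(U,g_*\F_p)\notin\W$.

(2) Purity of the branch locus gives $H^1(U_{F'},\F_p)=0$. Since $\F_p(1-p)=j_!\F_p$, the sequence
\[
0\to H^1(U_{F',p},\F_p)\to H^2(U_{F'},\F_p(1-p))\to H^2(U_{F'},\F_p)
\]
is exact. Apply Proposition \ref{big} with $B=F[[x,y]]$ and $T=U_p=\Spec B[1/x]$.
\end{proof}

\begin{thebibliography}{AMMN22}

\bibitem[AMMN22]{AMMN22} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

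\bibitem[Bei12]{Bei12} A.~Beilinson, \emph{$p$-adic periods and derived de Rham cohomology}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Bha20]{Bha20} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BL22]{BL22} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BM23]{BM23} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, Forum Math. Pi 11 (2023).

\bibitem[BMS19]{BMS19} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem[BO21]{BO21} D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492.

\bibitem[\v{C}S24]{CS24} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

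\bibitem[Eno84]{Eno84} E.~Enochs, \emph{Flat covers and flat cotorsion modules}, Proc. Amer. Math. Soc. 92 (1984).

\bibitem[Gal25]{Gal25} A.~Galet, \emph{Arithmetic duality for finite Galois modules over two-dimensional local fields of mixed characteristic}, arXiv:2512.00886.

\bibitem[GO08]{GO08} O.~Gabber and F.~Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. 174 (2008).

\bibitem[HH92]{HH92} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992).

\bibitem[HS77]{HS77} R.~Hartshorne and R.~Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. 105 (1977).

\bibitem[ILO14]{ILO14} L.~Illusie, Y.~Laszlo and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem[NN16]{NN16} J.~Nekov\'a\v{r} and W.~Nizio{\l}, \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}, Algebra Number Theory 10 (2016).

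\bibitem[Sai86]{Sai86} S.~Saito, \emph{Arithmetic on two dimensional local rings}, Invent. Math. 85 (1986).

\bibitem[Ser60]{Ser60} J.-P.~Serre, \emph{Groupes proalg\'ebriques}, Publ. Math. IH\'ES 7 (1960).

\bibitem[Ser61]{Ser61} J.-P.~Serre, \emph{Sur les corps locaux \`a corps r\'esiduel alg\'ebriquement clos}, Bull. Soc. Math. France 89 (1961).

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305.

\bibitem[Suz21]{Suz21} T.~Suzuki, \emph{An improvement of the duality formalism of the rational \'etale site}, arXiv:1902.03540.

\bibitem[Suz22]{Suz22} T.~Suzuki, \emph{Class field theory, Hasse principles and Picard-Brauer duality for two-dimensional local rings}, arXiv:2210.01396.

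\bibitem[Suz23]{Suz23} T.~Suzuki, \emph{Finite generation of nilpotent quotients of fundamental groups of punctured spectra}, arXiv:2207.01563.

\bibitem[Suz24]{Suz24} T.~Suzuki, \emph{Arithmetic duality for two-dimensional local rings with perfect residue field}, arXiv:2112.06491.

\bibitem[Won74]{Won74} K.-T.~Wong, \emph{The eigenvalue problem $\lambda Tx+Sx$}, J. Differential Equations 16 (1974).

\end{thebibliography}

\end{document}
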